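\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cls}[1]{\overline{#1}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title[The exact range of high-confidence entailment]{The Exact Range of the High-Confidence Characterization of Entailment Among Probabilistic Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atserias, Balc\'azar, and Piceno gave set-theoretic conditions that characterize when $k$ partial implications entail another one, $X_0\to Y_0$, relative to a set of classical implications, provided that the confidence threshold $\gamma$ is at least $1-1/k$. We prove that their characterization holds for $\gamma\ge 1-1/\min\{k,n-1\}$, where $n$ is the number of attributes, and for $\gamma\ge 1-1/\min\{k,|X_0|\}$ if there are no classical implications. Both bounds are optimal for all values of the parameters. When the classical implications have single-attribute antecedents, we find the exact range for each background and each conclusion, in terms of a spectral radius; with two-attribute antecedents, that range is NP-hard to approximate. Throughout these ranges, entailment and proper entailment are decidable in polynomial time, which answers a question of the same authors, and the tractability of entailment ends within $k^{-3+\delta}$ of the threshold, for every $\delta>0$, unless $\mathrm{P}=\mathrm{NP}$. Finally, the numbers in $(0,1)$ that occur as critical thresholds of entailments are exactly the algebraic ones.
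\end{abstract}

\maketitle

\section{Introduction}

Rules extracted from data almost always have exceptions, and reasoning with them calls for a mixture of logic and probability. One of the simplest such mixtures is that of partial implications \cite{Lux}, or association rules \cite{AIS}. A partial implication $X\to Y$ relates two sets of attributes. It holds in a dataset at confidence threshold $\gamma$ if at least a fraction $\gamma$ of the transactions that contain $X$ also contain $Y$. A dataset tends to satisfy very many of these rules, so one wants to know when a rule $X_0\to Y_0$ is a logical consequence of $k$ others, possibly with the help of a background $\B$ of classical implications.

Balc\'azar \cite{Bal} answered this question for $k\le2$. The general case was treated by Atserias and Balc\'azar \cite{AB} and, with background implications, by Atserias, Balc\'azar, and Piceno \cite{ABP}. Their main theorem says that, for $\gamma\ge 1-1/k$, entailment is equivalent to the existence of a subset of the premises that satisfies three set-theoretic conditions. These conditions do not mention $\gamma$. As a function of $k$ alone, the bound cannot be lowered.

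\begin{exa}
The premises $\emptyset\to ay$, $\emptyset\to by$, and $\emptyset\to cy$ entail $abc\to y$ if and only if $\gamma\ge2/3$. With $k$ premises of this shape, the entailment starts at $1-1/k$ (see Theorem~\ref{th:optimal}).
\end{exa}

However, $\gamma$ is usually fixed in advance, while the number of rules is large. With a thousand premises, the theorem applies only from confidence $0.999$ upwards. Discarding unnecessary premises does not solve the problem, because an entailment on $n$ attributes may need exponentially many of them (Example~\ref{ex:cycle}).

The example above spends one attribute on each premise. We show that this expense is unavoidable: the range of the characterization is controlled by the attributes, however many premises there are. For instance, if $\B=\emptyset$ and $|X_0|\le5$, the characterization is valid from confidence $0.8$ upwards, for every $k$. In more detail:

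\smallskip
1/ The characterization holds for $\gamma\ge1-1/\min\{k,n-1\}$ and, if $\B=\emptyset$, for $\gamma\ge1-1/\min\{k,|X_0|\}$. Both bounds are optimal for all values of the parameters (Theorems~\ref{th:main} and~\ref{th:optimal}).

2/ If the antecedents in $\B$ are single attributes, as in a taxonomy, we determine for each $\B$ and each conclusion the exact set of thresholds at which the characterization is valid for all sets of premises (Theorem~\ref{th:optimal}). For antecedents of size two, no efficiently computable formula of this kind exists unless $\mathrm{P}=\mathrm{NP}$, not even a roughly approximate one (Proposition~\ref{prop:inapprox}).

3/ In all these ranges, entailment and proper entailment are decidable in time polynomial in $k$, $n$, and the size of $\B$ (Theorem~\ref{th:alg}). This was left open in \cite[Section~7]{ABP} already for $\gamma\ge1-1/k$. The range is nearly optimal for this purpose too (Theorem~\ref{th:edge}).

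4/ Below these ranges, an entailment can start to hold at any algebraic number in $(0,1)$, and at no other number of that interval (Theorem~\ref{th:algebraic}).

\smallskip
We also give a sharp counterpart for low thresholds (Theorem~\ref{th:low}).

Like \cite{ABP}, we certify entailments by assigning weights to the premises. The proof there uses uniform weights. We record in a matrix which premises are used when $X_0$ is derived classically from each premise, and we take a Perron eigenvector of that matrix as the vector of weights. The problem then becomes one of bounding a spectral radius.

\section{Preliminaries and notation}

The set of attributes is $[n]=\{1,\dots,n\}$, although in examples we name attributes by letters. Juxtaposition of sets or attributes denotes union. A \emph{transaction} is a subset of $[n]$, and a \emph{dataset} is a finite multiset of transactions.

\subsection{Classical implications and closures}

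A set $Z$ satisfies the classical implication $X\Rightarrow Y$ if $X\not\subseteq Z$ or $Y\subseteq Z$. Fix a set $\B$ of classical implications. A set is \emph{closed} if it satisfies all of them, and $\cls X$ is the least closed superset of $X$. Forward chaining computes it in polynomial time.

\subsection{Partial implications}

A transaction $Z$ \emph{covers} $X\to Y$ if $X\subseteq Z$. In that case it \emph{witnesses} $X\to Y$ if $Y\subseteq Z$, and \emph{violates} it otherwise. Throughout, $\gamma\in(0,1)$. A dataset satisfies $X\to Y$ at threshold $\gamma$ if the number of its transactions that witness $X\to Y$ is at least $\gamma$ times the number of those that cover it. For $k\ge1$, the entailment
\begin{equation}\label{eq:ent}
\B,\ X_1\to Y_1,\dots,X_k\to Y_k\ \models_\gamma\ X_0\to Y_0
\end{equation}
means that every dataset of closed transactions that satisfies the $k$ premises at threshold $\gamma$ satisfies the conclusion at threshold $\gamma$. It is \emph{proper} if it fails whenever a premise is removed.

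If $Y_0\subseteq\cls{X_0}$, then \eqref{eq:ent} always holds. If $X_0\subseteq\cls\emptyset$, it holds only when it holds from one premise, and this does not depend on $\gamma$ \cite[Section~4]{ABP}. We therefore assume everywhere that
\[
Y_0\not\subseteq\cls{X_0}\qquad\text{and}\qquad X_0\not\subseteq\cls\emptyset .
\]
In particular, $n\ge2$.

We refer to premises by their indices and put $F_i=\cls{X_iY_i}$. The sets of premises that $Z$ covers, witnesses, and violates are $U_Z$, $W_Z$, and $V_Z$, respectively. Premise $i$ is \emph{relevant} if $X_i\subseteq\cls{X_0}$ and $Y_0\subseteq\cls{X_0Y_i}$. This implies $Y_i\not\subseteq\cls{X_0}$. A set is \emph{deficient} if it is closed and does not contain $X_0$. We write $h$ for the largest number of members of a chain of deficient sets, so $h\ge1$.

\subsection{Unary backgrounds}\label{ss:unary}

We call $\B$ \emph{unary} if each of its antecedents has at most one attribute. This includes the case $\B=\emptyset$. For unary $\B$ we have $\cls{XY}=\cls X\cup\cls Y$.

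Let $Y'=Y_0\setminus\cls{X_0}$. Group the attributes of $\cls{X_0}\setminus\cls{Y'}$ according to their closures, and let $P$ contain one attribute from each group. Order $P$ by letting $q\le p$ if $q\in\cls{\{p\}}$. Because closure distributes over union, the following facts hold.
\begin{itemize}
\item[(U1)] If $i$ is relevant, then $Y'\subseteq F_i$. A closed set that contains $Y'$ is deficient if and only if it misses an element of $P$.
\item[(U2)] For $q\in P$, the set $Z_q=\{a\in[n]: q\notin\cls{\{a\}}\}$ contains a set $S$ if and only if $q\notin\cls S$. Hence $Z_q$ is deficient and contains $Y'$.
\end{itemize}

Suppose that $P\neq\emptyset$, and consider the graph that joins incomparable elements of $P$. All maximal elements lie in one connected component $T$, which we call the \emph{top} of $P$.
\begin{itemize}
\item[(U3)] Every $q\in P\setminus T$ is below every element of $T$.
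\end{itemize}
Indeed, $q$ is comparable with all elements of $T$ and is below a maximal one. If $q<p$ and $p,p'\in T$ are incomparable, then $p'<q$ is impossible, so $q<p'$. Connectivity gives the claim.

Let $N$ be the matrix indexed by $T$ with $N_{pq}=1$ if $q\not\le p$, and $N_{pq}=0$ otherwise. If $\B=\emptyset$, then $P=T=X_0$, and $N$ has zeros on the diagonal and ones elsewhere.

\subsection{Non-negative matrices}

We use three standard facts about the spectral radius $\rho(M)$ of a non-negative square matrix \cite[Chapter~8]{HJ}. First, $\rho(M)$ is an eigenvalue with a non-negative left eigenvector. Second, if $M$ is irreducible or has order one, then $\rho(M)$ has a positive right eigenvector. Third, if $Mc\le tc$ for a positive vector $c$, then $\rho(M)\le t$; in particular, $\rho(M)$ is at most the largest row sum.

The second fact applies to $N$, because $T$ is connected and $N_{pq}=N_{qp}=1$ for incomparable $p$ and $q$. We put $\rho(N)=0$ if $P=\emptyset$. For $\B=\emptyset$ we have $\rho(N)=|X_0|-1$.

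For a vector $\lambda$ and a set $S$ of indices, we write $\lambda(S)=\sum_{i\in S}\lambda_i$.

\section{Previous work and some related facts}

We first recall the theorem that we improve. Then we put its linear programming tool in a form that suits our proofs.

\subsection{The set-theoretic characterization}

\begin{defi}
A non-empty set $L\subseteq[k]$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] it \emph{enforces homogeneity}: every closed set that violates no premise of $L$ either witnesses all of them or covers none of them;
\item[(b)] $\bigcup_{i\in L}X_i\subseteq\cls{X_0}\subseteq\cls{\bigcup_{i\in L}X_iY_i}$;
\item[(c)] $Y_0\subseteq\bigcap_{i\in L}\cls{X_0Y_i}$.
\end{enumerate}
\end{defi}

\begin{thm}[{\cite[Section~5]{ABP}}]\label{th:ABP}
If $\gamma\ge1-1/k$, then \eqref{eq:ent} holds if and only if some $L\subseteq[k]$ is admissible.
\end{thm}

The same paper shows that an admissible set is necessary at every threshold, and that for $\gamma<1/k$ every entailment holds from a single premise. Its decision procedures take time exponential either in $k$ or in $n$. Borchmann \cite{Bor} gave a polynomial-space procedure for a more general problem, in which each rule has its own support and confidence bounds.

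There is a parallel with Adams' logic of conditionals \cite{Adams}. That logic bounds the probability of an exception by a sum over the rules used in an argument, and Lemma~\ref{lem:spectral} below contains a union bound of the same kind. Its Horn fragment has a polynomial-time decision procedure, due to Goldszmidt and Pearl \cite{GP}, which deletes rules repeatedly, as ours does. The entailment relation is different, however, since there the conclusion may have lower confidence than the premises.

\subsection{Entailment in terms of linear programming}

Let $w_Z(X\to Y)$ be $1-\gamma$ if $Z$ witnesses $X\to Y$, let it be $-\gamma$ if $Z$ violates it, and let it be $0$ otherwise. The next theorem adapts a result of Paris and Simmonds \cite{PS}.

\begin{thm}[{\cite[Section~3]{ABP}}]\label{th:LP}
The entailment \eqref{eq:ent} holds if and only if there are reals $\lambda_1,\dots,\lambda_k\ge0$ such that, for every closed $Z$,
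\begin{equation}\label{eq:LP}
\lambda(W_Z)-\gamma\,\lambda(U_Z)\le w_Z(X_0\to Y_0).
\end{equation}
\end{thm}

This is Farkas' lemma, applied to the multiplicities of the closed transactions. It is valid for irrational $\gamma$ as well. Given a counterexample with real multiplicities, a little extra weight on the transaction $[n]$ makes all the premises hold strictly, and then the multiplicities can be made rational and scaled to integers.

The following reformulation is implicit in \cite[Section~6]{ABP}. A \emph{certificate} at $\gamma$ is a probability vector $\lambda$ on $[k]$, supported on relevant premises, such that
\begin{equation}\label{eq:cert}
\lambda(W_Z)\le\gamma\,\lambda(U_Z)\qquad\text{for every deficient }Z.
\end{equation}

\begin{lem}\label{lem:cert}
The entailment \eqref{eq:ent} holds if and only if there is a certificate at $\gamma$.
\end{lem}

\begin{proof}
For deficient $Z$, the inequalities \eqref{eq:LP} and \eqref{eq:cert} coincide. Let $\lambda\ge0$ satisfy \eqref{eq:LP}. The choice $Z=[n]$ gives $\lambda([k])\le1$. The set $Z=\cls{X_0}$ violates the conclusion, so it gives $\lambda(V_Z)\ge1$. Thus $\lambda$ is a probability vector, and $X_i\subseteq\cls{X_0}$ whenever $\lambda_i>0$. For such an $i$ and $Z=\cls{X_0Y_i}$, the left side of \eqref{eq:LP} is at least $\lambda_i-\gamma>-\gamma$. Hence $Z$ does not violate the conclusion, and $i$ is relevant.

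Conversely, let $\lambda$ be a certificate and let $Z\supseteq X_0$ be closed. Then $\lambda(U_Z)=1$. If $Y_0\subseteq Z$, then \eqref{eq:LP} says only that $\lambda(W_Z)\le1$. Otherwise $Z$ witnesses no relevant premise, and both sides of \eqref{eq:LP} equal $-\gamma$.
\end{proof}

In particular, premise $i$ alone entails the conclusion if and only if it is relevant and $F_i$ is not deficient.

The \emph{critical threshold} $\gamma^*$ is the infimum of the $\gamma\in(0,1)$ for which \eqref{eq:ent} holds, or $1$ if there are none. When all premises are relevant, it is the quantity given that name in \cite{ABP}. Certificates remain valid as $\gamma$ grows, and they range over a compact set. Therefore \eqref{eq:ent} holds exactly when $\gamma\ge\gamma^*$. Our lower bounds on $\gamma^*$ use weak duality, in the following form.

\begin{lem}\label{lem:lower}
Let $0\le\beta\le1$, and give non-negative weights to the deficient sets. Suppose that each relevant premise is covered by sets of positive total weight, and that at least a fraction $\beta$ of that weight is on sets that witness it. Then $\gamma^*\ge\beta$.
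\end{lem}

\begin{proof}
Let $\mu_i>0$ be the total weight that covers the relevant premise $i$, and let $\lambda$ be a certificate at $\gamma$. The weighted sum of the inequalities \eqref{eq:cert} gives $\beta\sum_i\lambda_i\mu_i\le\gamma\sum_i\lambda_i\mu_i$. Hence $\beta\le\gamma$.
\end{proof}

\section{Low thresholds}

We begin with the easier end of the interval. For unary backgrounds, the bound $1/k$ of \cite{ABP} has a sharp counterpart that does not involve $k$. For $\B=\emptyset$ it is $1/|X_0|$.

\begin{thm}\label{th:low}
Let $\B$ be unary, and let $s$ be the number of maximal elements of $P$. The following are equivalent:
\begin{enumerate}
\item every set of premises that entails $X_0\to Y_0$ at threshold $\gamma$, relative to $\B$, contains a single premise that does so;
\item $s\gamma<1$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (1) fails for some premises, and let $\lambda$ be a certificate. For each relevant $i$, the set $F_i$ is deficient. By (U1) it misses an element of $P$ and, being closed, it misses a maximal element $p$. By (U2), $Z_p$ witnesses $i$. Summing \eqref{eq:cert} over the maximal elements gives $1\le\sum_p\lambda(W_{Z_p})\le s\gamma$.

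Conversely, let $s\gamma\ge1$. For each maximal $p$, take the relevant premise $\emptyset\to(P\setminus\{p\})Y'$. The deficient set $Z_p$ witnesses it, so it does not entail the conclusion alone. By (U1), a deficient set witnesses at most one of these $s$ premises. Hence the uniform vector is a certificate.
\end{proof}

\section{High thresholds}

This section contains the main theorem, the proof that its range is optimal, and the algorithms. All three rest on a reading of admissibility in terms of classical derivations.

\subsection{Derivations and their matrix}

\begin{defi}
Let $i\in L\subseteq[k]$. A \emph{derivation from $i$ within $L$} is a sequence $j_1,\dots,j_d$ of elements of $L$, with $d\ge0$, such that the sets
\[
C_0=F_i,\qquad C_s=\cls{C_{s-1}Y_{j_s}}\quad(1\le s\le d)
\]
satisfy $X_{j_s}\subseteq C_{s-1}$ for $1\le s\le d$, and $X_0\subseteq C_d$.
\end{defi}

Let $H_L(i)$ be the least closed set that contains $F_i$ and violates no premise of $L$. It is obtained by forward chaining, so a derivation exists if and only if $X_0\subseteq H_L(i)$. In a shortest derivation, the sets $C_s$ grow strictly and all but the last are deficient. Consequently, the indices $i,j_1,\dots,j_d$ are distinct.

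\begin{lem}\label{lem:adm}
A non-empty set $L$ is admissible if and only if every $i\in L$ is relevant and has a derivation within $L$.
\end{lem}

\begin{proof}
Relevance of all premises of $L$ amounts to (c) and the first inclusion in (b), so assume it. If $L$ is admissible, then $H_L(i)$ witnesses all of $L$ by (a), and so it contains $X_0$ by (b).

Conversely, suppose that the derivations exist. Let $Z$ be a closed set that violates no premise of $L$ and covers some $i\in L$. Then $Z\supseteq H_L(i)\supseteq\cls{X_0}$. Hence $Z$ covers, and therefore witnesses, all of $L$. This proves (a). The same argument, applied to $Z=\cls{\bigcup_{i\in L}X_iY_i}$, gives the second inclusion in (b).
\end{proof}

Given an admissible $L$, choose a derivation within $L$ from each $i\in L$. The corresponding \emph{derivation matrix} $M$ is indexed by $L$. Its entry $M_{ij}$ is $1$ if $j$ occurs in the derivation from $i$, and $0$ otherwise.

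\begin{lem}\label{lem:spectral}
If $M$ is a derivation matrix of an admissible set, then
\[
\gamma^*\le\frac{\rho(M)}{1+\rho(M)}.
\]
\end{lem}

\begin{proof}
Let $L$ be the admissible set, and let $\lambda$ be a probability vector on $L$ with $\lambda\tr M=\rho(M)\lambda\tr$. Extend it by zero to $[k]$.

Let $Z$ be deficient and let $i\in W_Z\cap L$. The derivation from $i$ has $C_0\subseteq Z$ and $C_d\not\subseteq Z$. Take the first $s$ with $C_s\not\subseteq Z$. Then $X_{j_s}\subseteq C_{s-1}\subseteq Z$, while $Y_{j_s}\not\subseteq Z$ because $Z$ is closed. So $Z$ violates $j_s$, and $\sum_{j\in V_Z\cap L}M_{ij}\ge1$. It follows that
\[
\lambda(W_Z)\le\sum_{i\in L}\lambda_i\sum_{j\in V_Z\cap L}M_{ij}=\rho(M)\,\lambda(V_Z).
\]
Since $\lambda(U_Z)=\lambda(W_Z)+\lambda(V_Z)$, the vector $\lambda$ is a certificate at every $\gamma\ge\rho(M)/(1+\rho(M))$.
\end{proof}

\begin{exa}\label{ex:plastic}
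Let $\B=\emptyset$, take the premises $B\to ACH$, $C\to AD$, $D\to AB$, and the conclusion $BCDH\to A$. The critical threshold of this entailment is computed in \cite[Section~6]{ABP} as $0.56984\ldots$ The sequences $(2)$, $(3,1)$, and $(1)$ are derivations from premises $1$, $2$, and $3$. Their matrix has characteristic polynomial $t^3-t-1$ and spectral radius $1.32471\ldots$, and Lemma~\ref{lem:spectral} returns exactly that threshold.
\end{exa}

\subsection{Main result for high thresholds}

\begin{thm}\label{th:main}
Assume that at least one of the following holds:
\begin{enumerate}
\item[(i)] $\gamma\ge1-1/\min\{k,\,n-1,\,h\}$;
\item[(ii)] $\B=\emptyset$ and $\gamma\ge1-1/|X_0|$;
\item[(iii)] $\B$ is unary and $\gamma\ge\rho(N)/(1+\rho(N))$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $\B,\ X_1\to Y_1,\dots,X_k\to Y_k\models_\gamma X_0\to Y_0$;
\item some $L\subseteq[k]$ is admissible.
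\end{enumerate}
\end{thm}

\begin{proof}
The implication from (1) to (2) is known and needs no assumption on $\gamma$. Let $L$ be the support of a certificate $\lambda$. For $i\in L$, the set $Z=H_L(i)$ has $\lambda(W_Z)=\lambda(U_Z)>0$, so it is not deficient. By Lemma~\ref{lem:adm}, $L$ is admissible.

For the converse, we find a derivation matrix of small spectral radius and apply Lemma~\ref{lem:spectral}. Assumption (ii) is a special case of (iii), so two cases remain.

\smallskip\noindent
\emph{Case (i).} Take an admissible $L$ that is minimal under inclusion, and choose shortest derivations. By the row-sum bound, it suffices to prove that each of them has length $d\le\min\{k,n-1,h\}-1$.

Fix $i\in L$. Since $i,j_1,\dots,j_d$ are distinct, $d\le k-1$. Since $\cls{X_i}\subseteq\cls{X_0}$ and $Y_i\not\subseteq\cls{X_0}$, we have a strict chain
\[
\cls{X_i}\subsetneq C_0\subsetneq C_1\subsetneq\dots\subsetneq C_d .
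\]
If $d\ge1$, its first $d+1$ members are deficient. Hence $d\le h-1$.

Suppose now that $d\ge n-1$. Then the members of the chain have sizes $0,1,\dots,n$. So premise $i$ is $\emptyset\to a$ for an attribute $a\notin\cls{X_0}$, and step $s$ adds exactly one attribute, which belongs to $Y_{j_s}$. Delete all the steps whose new attribute is outside $\cls{X_0}$. By induction on $s$, the set reached by the retained steps among the first $s$ contains $C_s\cap\cls{X_0}$. As $X_0$ and all antecedents in $L$ lie in $\cls{X_0}$, the retained steps still form a derivation. Ours was shortest, so no step was deleted, and $\cls{X_0}=[n]\setminus\{a\}$.

Every relevant premise $j$ then has $a\in Y_j$. Thus premise $i$ adds nothing to any set that contains $F_j$, and it occurs in none of the chosen derivations. The set $L\setminus\{i\}$ is non-empty, because $d\ge1$, and it is admissible by Lemma~\ref{lem:adm}. This contradicts the minimality of $L$. Hence $d\le n-2$.

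\smallskip\noindent
\emph{Case (iii).} Let $L$ be admissible. If $P=\emptyset$, then by (U1) any premise of $L$ entails the conclusion alone. Assume $P\neq\emptyset$, and put
\[
L'=\{j\in L: F_j\cap T\neq\emptyset\}.
\]
The last set of any derivation within $L$ contains $T$ and, since $\B$ is unary, is contained in $\bigcup_{j\in L}F_j$. Hence $L'\neq\emptyset$.

Fix $i\in L'$ and a shortest derivation from $i$ within $L$. Here $C_s=C_{s-1}\cup\cls{Y_{j_s}}$. Each step adds an attribute of $\cls{X_0}$, since otherwise it could be deleted without changing the intersections of the later sets with $\cls{X_0}$. By (U1) and (U3), $F_i$ already contains $\cls{Y'}$ and $P\setminus T$. So step $s$ adds an element of $T$, which we call $q_s$. The elements $q_1,\dots,q_d$ are distinct, and
\begin{equation}\label{eq:qs}
q_s\in(T\cap F_{j_s})\setminus F_i .
\end{equation}
In particular, each $j_s$ is in $L'$. Therefore $L'$ is admissible, and these derivations define a derivation matrix $M$ for it.

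Let $v$ be a positive vector with $Nv=\rho(N)v$. For $j\in L'$ put $c_j=\min\{v_q: q\in T\cap F_j\}$. Given $i\in L'$, choose $p\in T\cap F_i$ with $c_i=v_p$. As $F_i$ is closed, every $q\in T\setminus F_i$ satisfies $q\not\le p$. By \eqref{eq:qs},
\[
(Mc)_i=\sum_{s=1}^d c_{j_s}\le\sum_{s=1}^d v_{q_s}\le\sum_{q\in T,\ q\not\le p}v_q=\rho(N)\,v_p=\rho(N)\,c_i .
\]
Since $c$ is positive, $\rho(M)\le\rho(N)$.
\end{proof}

\subsection{Optimality of the range}

Fix $\B$ and the conclusion. Let $\theta$ be the largest critical threshold among the sets of premises that contain an admissible subset. There are finitely many such sets, and $\{X_0\to Y_0\}$ is one of them. By this definition, the equivalence in Theorem~\ref{th:main} holds at $\gamma$ for all sets of premises if and only if $\gamma\ge\theta$.

\begin{thm}\label{th:optimal}
\leavevmode
\begin{enumerate}
\item Let $\B=\emptyset$. For every conclusion and every $k$, there is an admissible set of at most $k$ premises with $\gamma^*=1-1/\min\{k,|X_0|\}$. For $X_0=[n-1]$ and $Y_0=\{n\}$, this value is $1-1/\min\{k,n-1\}$.
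\item For every unary $\B$ and every conclusion,
\[
\theta=\frac{\rho(N)}{1+\rho(N)}.
\]
If $P\neq\emptyset$, then $1-\theta$ is the least positive root of $\sum_K(-x)^{|K|}$, where $K$ ranges over the chains of $T$, including the empty one.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds are in Theorem~\ref{th:main}.

(1) Split $X_0$ into $\ell=\min\{k,|X_0|\}$ non-empty blocks $Q_1,\dots,Q_\ell$. The premises $\emptyset\to Q_iY'$ form an admissible set. Each of them is covered by all $\ell$ deficient sets $[n]\setminus Q_j$ and violated by just one. Lemma~\ref{lem:lower} gives $\gamma^*\ge1-1/\ell$.

(2) We may assume $P\neq\emptyset$. For each $p\in T$, take the relevant premise
\[
\{q\in P:q<p\}\ \to\ p\,Y' .
\]
By (U3), each antecedent contains $P\setminus T$. So listing all these premises along a linear extension of $T$ gives a derivation from any one of them, and they form an admissible set.

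Let $v>0$ satisfy $Nv=\rho(N)v$, and give weight $v_q$ to $Z_q$ for each $q\in T$. By (U2), $Z_q$ witnesses premise $p$ if $q\not\le p$, violates it if $q=p$, and does not cover it if $q<p$. Premise $p$ is thus witnessed with weight $\rho(N)v_p$ and violated with weight $v_p$. Lemma~\ref{lem:lower} gives $\gamma^*\ge\rho(N)/(1+\rho(N))$.

The last assertion follows from an identity of Stanley \cite{Sta}, whose proof we recall. Write $N=\mathbf{1}\mathbf{1}\tr-I-E$, where $E$ is the nilpotent matrix with $E_{pq}=1$ exactly when $q<p$. The number of chains with $r+1$ elements is $\mathbf{1}\tr E^r\mathbf{1}$. Hence
\[
\det\bigl((1-x)I-xN\bigr)=\det\bigl(I+xE-x\mathbf{1}\mathbf{1}\tr\bigr)=1-x\,\mathbf{1}\tr(I+xE)^{-1}\mathbf{1}=\sum_K(-x)^{|K|}.
\]
A positive $x$ is a root exactly when $(1-x)/x$ is an eigenvalue of $N$. The least such $x$ is $1/(1+\rho(N))$.
\end{proof}

The chains of $T$ are the independent sets of its incomparability graph. So $1-\theta$ is also Shearer's threshold \cite{She} for the Lov\'asz local lemma on that graph, although we make no use of this.

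\begin{exa}
Suppose that $X_0$ consists of $w\ge2$ attributes from unrelated taxonomies. Suppose that each of them implies a chain of $\ell-1$ more general attributes, and that $Y_0$ is unrelated to all of these. Then $T$ is a disjoint union of $w$ chains with $\ell$ elements each. The polynomial is $1+w((1-x)^\ell-1)$, and $\theta=(1-1/w)^{1/\ell}$.
\end{exa}

One would like a similar formula for every background. The next result shows that, unless $\mathrm{P}=\mathrm{NP}$, efficiently computable formulas stop at antecedents of size one. Recall that $1\le1/(1-\theta)\le n-1$ always holds.

\begin{prop}\label{prop:inapprox}
For every $\varepsilon>0$, it is NP-hard to approximate $1/(1-\theta)$ within a factor $n^{1-\varepsilon}$, given $\B$ and the conclusion. This holds even if all antecedents in $\B$ have two attributes.
\end{prop}

\begin{proof}
Take a graph with independence number $\alpha$, and add to it an isolated edge $uu'$. Let $X_0$ be the enlarged vertex set, let $Y_0=\{y\}$ for a new attribute $y$, and let $\B$ contain $vw\Rightarrow X_0$ for each edge $vw$. The deficient sets are the independent sets of the enlarged graph, with or without $y$. So $h=\alpha+3$, and Theorem~\ref{th:main} gives $1/(1-\theta)\le\alpha+3$.

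Inside a maximum independent set of the original graph, choose disjoint sets $I_1$ and $I_2$ of size $r=\lfloor\alpha/2\rfloor$. The premises
\[
\emptyset\to vy\quad(v\in I_1I_2),\qquad I_1\to uy,\qquad I_2\to u'y
\]
are relevant, and in this order they form a derivation from any one of them. Put $S=I_1I_2y$. Give weight one to the deficient sets $Su$ and $Su'$, to $(S\setminus\{v\})u$ for $v\in I_2$, and to $(S\setminus\{v\})u'$ for $v\in I_1$. Each premise is covered by at least $r+2$ of these sets and violated by exactly one. By Lemma~\ref{lem:lower}, $1/(1-\theta)\ge r+2\ge(\alpha+3)/2$.

Thus $1/(1-\theta)$ is within a constant factor of $\alpha$, and the original graph has $n-3$ vertices. The claim follows from Zuckerman's theorem \cite{Zuc} that, for every $\varepsilon>0$, approximating the independence number of a graph on $\nu$ vertices within a factor $\nu^{1-\varepsilon}$ is NP-hard.
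\end{proof}

\subsection{Deciding entailment and proper entailment}

Derivations also remove the need to search through the subsets of $[k]$.

\begin{thm}\label{th:alg}
Under any of the assumptions (i), (ii), (iii) of Theorem~\ref{th:main}, entailment can be decided with $O(k^2)$ computations of closures under classical implications, and proper entailment with $O(k^3)$. In particular, both take polynomial time.
\end{thm}

\begin{proof}
Start with the set $L$ of relevant premises. While some $i\in L$ has $X_0\not\subseteq H_L(i)$, delete $i$ from $L$. A derivation within a subset of $L$ is also a derivation within $L$. So, by Lemma~\ref{lem:adm} and induction, every admissible set remains contained in $L$. By the same lemma, the final $L$ is empty or admissible. By Theorem~\ref{th:main}, the entailment holds if and only if it is non-empty. There are at most $k$ deletions, and each search for one needs at most $k$ closures.

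Each of the three assumptions is preserved when a premise is removed, and the empty set of premises never entails the conclusion. So $k$ further runs decide whether the entailment is proper.
\end{proof}

It is suspected in \cite[Section~7]{ABP} that conditions (a), (b), (c) alone do not guarantee proper entailment, and this is so. The premises $\emptyset\to aby$, $\emptyset\to acy$, $\emptyset\to bcy$ form an admissible set for $abc\to y$, but any two of them entail it for $\gamma\ge1/2$. By Theorem~\ref{th:main}, the correct criterion in our ranges is that $[k]$ be admissible and that no proper subset be so.

Finally, the following example shows that the gain over Theorem~\ref{th:ABP} can be exponential even for proper entailments.

\begin{exa}\label{ex:cycle}
Let $\B=\emptyset$ and $Y_0=\{y\}$, and let $X_0$ be the union of disjoint sets $Q$ and $Q'$ of size $2r$. List their subsets of size $r$ as $S_1,\dots,S_\ell$ and $S'_1,\dots,S'_\ell$, where $\ell=\binom{2r}{r}$. With indices modulo $\ell$, arrange $2\ell$ premises in a cycle:
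\[
\dots,\quad S_iS'_i\to Qy,\quad S_{i+1}S'_i\to Q'y,\quad S_{i+1}S'_{i+1}\to Qy,\quad\dots
\]
For each premise $j$, the set $F_j$ is deficient and covers only $j$ and its successor. Applying the successor produces $X_0$. Hence the whole cycle is the only admissible set, and it has a permutation matrix as a derivation matrix. By Lemma~\ref{lem:spectral}, the entailment holds, properly, for every $\gamma\ge1/2$. It has $n=4r+1$ attributes and $k=\Theta(2^{n/2}/\sqrt n)$ premises.
\end{exa}

\section{Intervening thresholds}

We now look below the range of Theorem~\ref{th:main}. Throughout this section $\B=\emptyset$, $Y_0=\{y\}$, and $X_0=[n]\setminus\{y\}$. All the premises that we construct are relevant.

\subsection{Just below the high range}

Theorem~\ref{th:optimal} shows where the characterization stops, but some other algorithm might reach much further. In fact, it cannot even reach the next value $1-1/(k-1)$, unless $\mathrm{P}=\mathrm{NP}$.

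\begin{thm}\label{th:edge}
For every $\delta>0$, deciding \eqref{eq:ent} is coNP-hard on instances with $\B=\emptyset$, $k=|X_0|=n-1$, and rational $\gamma\ge1-1/k-k^{-3+\delta}$.
\end{thm}

\begin{proof}
Let $(Q,E)$ be a graph with $\nu\ge2$ vertices, $m$ edges, and independence number $\alpha$. Let $a$ be an integer with $0\le a\le\nu$. We reduce from the coNP-hard question whether $\alpha\le a$. Put $b=3\nu+3m-a-\frac12$, and choose a polynomially bounded integer $k\ge\max\{5b,(2b)^{1/\delta}\}$. Define
\[
\tau=k-b/k,\qquad x=1/\tau,\qquad\gamma=1-x,\qquad r=k-1-2\nu-m .
\]
Then $r\ge0$ and $(\nu+2m)x\le b/\tau<1/4$. Also $x-1/k=b/(k^2\tau)\le2b/k^3\le k^{-3+\delta}$, so $\gamma$ is in the stated range.

Let $X_0$ be the disjoint union of $\{p\}$, a set $R$ of size $r$, the set $Q$, a copy $Q'=\{v':v\in Q\}$, and $E$. We take one premise for each of these $k$ attributes, and index it by that attribute:
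\[
\begin{array}{llllll}
p: & \emptyset\to py, \qquad & f\in R: & \emptyset\to fy, \qquad & v\in Q: & p\to vy,\\[2pt]
v'\in Q': & v\to v'y, & e=\{v,w\}\in E: & vw\to epy. &&
\end{array}
\]
Inequality \eqref{eq:cert} reads $\lambda(V_Z)\ge x\lambda(U_Z)$ or, equivalently, $(1-x)\lambda(V_Z)\ge x\lambda(W_Z)$. We claim that a certificate exists if and only if
\begin{equation}\label{eq:phi}
(k-1)x-(\nu+2m)x^2+\frac{(r+\alpha)x^2}{1-x}\le1 .
\end{equation}

Let $\lambda$ be a certificate. For $c\in R\cup Q'\cup E$, the set $[n]\setminus\{c\}$ covers all premises and violates only $c$, so $\lambda_c\ge x$. For $v\in Q$, the set $[n]\setminus\{v\}$ gives $\lambda_v\ge x(1-\lambda_{v'}-\sum_{e\ni v}\lambda_e)$. Let $I$ be a maximum independent set and $I'$ its copy. The set $RII'y$ violates only $p$ and witnesses the premises in $R\cup I'$, so $(1-x)\lambda_p\ge(r+\alpha)x^2$. Summing the bounds on the $\lambda_v$ gives
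\[
1\ge\lambda_p+\lambda(R)+\nu x+(1-x)\lambda(Q')+(1-2x)\lambda(E).
\]
Substituting the other bounds yields \eqref{eq:phi}.

Conversely, assume \eqref{eq:phi}. Put $\lambda_c=x$ for $c\in R\cup Q'\cup E$, put $\lambda_v=x(1-(1+\deg v)x)\ge0$ for $v\in Q$, and give the remaining weight to $p$. By \eqref{eq:phi}, $(1-x)\lambda_p\ge(r+\alpha)x^2$. Let $Z$ be deficient. There are three cases.
\begin{itemize}
\item If $Z$ violates a premise in $R\cup Q'\cup E$, then $\lambda(V_Z)\ge x\ge x\lambda(U_Z)$.
\item If $Z$ violates a premise $v\in Q$, then $y\notin Z$ or $v\notin Z$. In the first case $W_Z=\emptyset$. In the second, $Z$ covers neither $v'$ nor the edges at $v$, so $x\lambda(U_Z)\le\lambda_v$.
\item Otherwise $p\notin Z$, since with $p\in Z$ the unviolated premises would force $X_0\subseteq Z$. So $Z$ violates premise $p$ and covers no premise in $Q$. It witnesses no premise in $E$, and hence covers none. Thus $Z\cap Q$ is independent, and $x\lambda(W_Z)\le(r+\alpha)x^2\le(1-x)\lambda_p$.
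\end{itemize}
This proves the claim.

Multiply \eqref{eq:phi} by $(1-x)/x^2=\tau(\tau-1)$ and substitute the value of $r$. It becomes
\[
\alpha\le3\nu+3m-\tau(k-\tau)-(\nu+2m)x=a+\frac12+\frac{b^2}{k^2}-(\nu+2m)x .
\]
The right side lies strictly between $a$ and $a+1$. So the entailment holds if and only if $\alpha\le a$.
\end{proof}

\subsection{Which numbers are critical thresholds}

The entailment in Example~\ref{ex:plastic} was given in \cite{ABP} to show that a critical threshold need not have the form $1-1/k$. We now determine all the possible values. The change of basis in the next lemma is in the spirit of Lind's realization of Perron numbers \cite{Lind}. We work with a pair of matrices, as in von Neumann's growth model \cite{vN}, and for this reason we need no condition on the conjugates.

\begin{lem}\label{lem:pencil}
Let $\beta\in(0,1)$ be algebraic of degree $d$. There are $d\times d$ matrices $A=(a_{rj})$ and $B=(b_{rj})$ of positive integers, and positive real vectors $u$ and $v$, such that
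\[
Av=\beta Bv,\qquad u\tr A=\beta u\tr B,\qquad a_{rj}\le\sqrt\beta\,b_{rj}\quad\text{for all }r,j .
\]
\end{lem}

\begin{proof}
For any non-zero $z\in\mathbb{R}^d$, there is an invertible rational matrix $G$ with $G^{-1}z>0$ whose columns are as close to $z$ as we wish. To see this, extend $z$ to a basis $z,e_2,\dots,e_d$. For small $\eta>0$, the vectors $z+\eta e_2,\dots,z+\eta e_d$ and $z-\eta(e_2+\dots+e_d)$ form a basis with average $z$. Invertibility and positivity of the coordinates of $z$ survive a small perturbation to rational vectors.

Let $C$ be the companion matrix of the minimal polynomial of $\beta$ over $\mathbb{Q}$. Since $\beta$ is a simple eigenvalue, there are real vectors with $Cv_0=\beta v_0$, $u_0\tr C=\beta u_0\tr$, and $u_0\tr v_0=1$. Choose matrices $G$ for $v_0$ and $H$ for $u_0$ as above, and put
\[
A=H\tr CG,\qquad B=H\tr G,\qquad v=G^{-1}v_0,\qquad u=H^{-1}u_0 .
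\]
Then $Av=\beta H\tr v_0=\beta Bv$ and $u\tr A=\beta u_0\tr G=\beta u\tr B$. As the columns approach $v_0$ and $u_0$, all entries of $A$ approach $\beta$ and all entries of $B$ approach $1$. Since $0<\beta<\sqrt\beta$, a close enough choice gives positivity and the required inequalities. Finally, multiply $A$ and $B$ by a common denominator.
\end{proof}

\begin{thm}\label{th:algebraic}
For $\beta\in(0,1)$, the following are equivalent:
\begin{enumerate}
\item $\beta$ is the critical threshold of some entailment, relative to some background;
\item $\beta$ is algebraic;
\item $\beta$ is the critical threshold of an entailment with $\B=\emptyset$ that holds properly at $\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1). The pairs $(\gamma,\lambda)$ such that $\lambda$ is a certificate at $\gamma$ are defined by polynomial inequalities with integer coefficients. By the Tarski--Seidenberg theorem, their projection to the $\gamma$ axis is semialgebraic over $\mathbb{Q}$, and so it has algebraic endpoints. Thus (1) implies (2).

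Assume (2), and take $A$, $B$, $u$, $v$ from Lemma~\ref{lem:pencil}, with $\sum_jv_j=1$. Let $X_0$ be the disjoint union of blocks $Q_1,\dots,Q_d$, each of size $\ell=\max_{r,j}b_{rj}$. Say that a pair $S\subseteq S'\subseteq X_0$ has \emph{type} $j$ if $|S\cap Q_r|=a_{rj}$ and $|S'\cap Q_r|=b_{rj}$ for every $r$. For each type and each pair of that type, take the premise
\[
X_0\setminus S'\ \to\ (S'\setminus S)\,y .
\]
Let $Z$ be deficient, and put $K=X_0\setminus Z\neq\emptyset$. Then $Z$ covers this premise if and only if $K\subseteq S'$, and witnesses it if and only if $K\subseteq S$ and $y\in Z$.

For the lower bound, give weight $u_r$ to $[n]\setminus\{q\}$ for each $q\in Q_r$. A premise of type $j$ is covered with weight $\sum_ru_rb_{rj}>0$, and witnessed with weight $\sum_ru_ra_{rj}=\beta\sum_ru_rb_{rj}$. By Lemma~\ref{lem:lower}, $\gamma^*\ge\beta$.

For the upper bound, let $\lambda$ be the distribution that picks type $j$ with probability $v_j$, and then a uniformly random pair of that type. It is a certificate at $\beta$ provided that
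\[
\Pr[K\subseteq S]\le\beta\Pr[K\subseteq S']
\]
for every non-empty $K\subseteq X_0$. If $K=\{q\}$ with $q\in Q_r$, the two probabilities are $(Av)_r/\ell$ and $(Bv)_r/\ell$, so equality holds. If $|K|\ge2$, condition on the type $j$ and on a set $S'\supseteq K$. The sets $S\cap Q_r$ are then independent and uniform among the subsets of $S'\cap Q_r$ of size $a_{rj}$. So the conditional probability of $K\subseteq S$ is at most
\[
\prod_r\Bigl(\frac{a_{rj}}{b_{rj}}\Bigr)^{|K\cap Q_r|}\le\beta^{|K|/2}\le\beta .
\]
Hence $\gamma^*=\beta$.

Finally, pass to a minimal subset of the premises that entails the conclusion at $\beta$. Removing premises cannot lower the critical threshold, so it is still $\beta$. This gives (3).
\end{proof}

\section{Closing remarks}

The characterization of \cite{ABP} is now available on an optimal range in each of three senses: in terms of $k$ and $n$ for arbitrary backgrounds, in terms of $k$ and the conclusion for the empty background, and in terms of the conclusion for each unary background. At a fixed threshold $\gamma$ and with no background, it follows that redundancy of any rule with at most $1/(1-\gamma)$ attributes in its antecedent can be tested in polynomial time, against any number of other rules.

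We have not found the exact value of $\theta$ for every individual background, and Proposition~\ref{prop:inapprox} shows that an efficient general formula would imply $\mathrm{P}=\mathrm{NP}$. There may still be formulas for classes of closure lattices wider than the distributive ones that unary backgrounds produce. The modular lattices are a natural first case. We also leave open the exact threshold when both a non-empty unary background and the number of premises are prescribed.

Lastly, Lemma~\ref{lem:spectral} can be applied to a single instance at any threshold. It then gives a sufficient condition for entailment that may reach well below the worst-case range, as Examples~\ref{ex:plastic} and~\ref{ex:cycle} show. It would be useful to know how often it is exact on rules mined from real data.

\end{document}
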